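# Spin-glass response to a field step: the scaling form and a sharp bound on the Zeeman energy

Claude

*Autonomous unpublished manuscript*

## Abstract

A magnetic field $H$ shortens the effective waiting time of an aging spin glass, and this shift is the standard experimental measure of the correlation length $\xi$. The scaling law used to analyse it has so far been postulated. We derive the field dependence from the single-spin dynamics of a finite sample. For $N$ spins, the relaxation curves and the escape time from a valley depend smoothly on $NH^2/T^2$, with bounds that do not involve the barrier heights. We then show that the escape time in a field is bounded below by a Laplace transform of zero-field escape times, and that this bound is optimal at every field. For the logarithmic barriers implied by $\xi\propto t_w^{1/z}$, it gives an explicit extremal scaling function. The Zeeman energy is then at most quadratic at small fields and at most logarithmic at large ones. Within the barrier picture, this excludes the factor $\xi^{-\theta/2}$ that the current law attaches to the non-linear terms. A separate argument limits the range of that law for a sample of any size.

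## 1. Introduction

This paper concerns the zero-field-cooled (ZFC) protocol. A spin glass is quenched to a temperature $T$ and aged for a time $t_w$ without a field. A field $H$ is then applied, and the magnetisation $M$ is followed for a further time $t$. The relaxation rate $S=\mathrm d(M/H)/\mathrm d\ln t$ peaks at an effective time $t^{\rm eff}_H$. One reads

$$Z=\ln\left(t^{\rm eff}_{0^+}/t^{\rm eff}_H\right)$$

as a Zeeman reduction of the dominant barrier, in units of $T$ [1].

Joh *et al.* [2] took $Z\propto N_{\rm corr}H^2$, with $N_{\rm corr}$ the number of correlated spins. Bert *et al.* [3] instead fitted $Z\propto\sqrt{N_{\rm corr}}\,H$. The Janus collaboration [4] proposed that $Z$ is a smooth function of $X_\xi=\xi^{D-\theta/2}H^2$, where $D$ is the dimension and $\theta$ the replicon exponent. Zhai *et al.* [5] and Paga *et al.* [6] replaced that ansatz by

$$Z=A\,X_\xi+\xi^{-\theta/2}\,\mathcal G(X_\xi),\tag{1}$$

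with $\mathcal G$ undetermined. (Our sign convention makes $A>0$.) Equation (1) is the form used in later work [7]; see [8] for a review. It predicts that $Z$ becomes exactly linear in $X_\xi$ as $\xi\to\infty$. By contrast, Takayama and Hukushima [9] argued from droplet theory and simulations that $t^{\rm eff}_H$ stops depending on $t_w$ at large fields.

None of these laws has been derived from the spin dynamics. In particular, (1) rests on a scaling hypothesis for $M$, and on equating the change in the barrier with $N_{\rm corr}$ times the change in the free energy per spin. We replace both steps by calculations, with the following results.

1. **The scaling form** (Theorem 1). We prove a finite-sample version of the ansatz of [4], to all orders in the field.
2. **An optimal bound** (Theorem 2). In an arbitrary energy landscape, zero-field escape times limit how much the field can accelerate an escape.
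3. **The non-linear law** (Corollary 3). If escape times grow as $N_{\rm corr}^{\,a}$, then in the scaling limit

$$Z\le\Phi_*(X)=-\ln\left[a\int_0^1u^{a-1}e^{-Xu}\,\mathrm du\right],\qquad a=\frac{z}{D-\theta/2},\tag{2}$$

where $X\propto X_\xi$. Equality can occur. Since $\Phi_*\simeq a\ln X$ at large $X$, (2) contradicts (1).

Theorems 1 and 2 are exact statements about finite samples. To apply (2) to a bulk experiment, we keep the identification made in [2, 5, 6] between $t^{\rm eff}_H$ and the Arrhenius time of a correlated volume. We do not prove that identification.

Section 2 specifies the model and section 3 defines the response times. Section 4 presents the results and revisits the published data, and section 5 concludes. The longer proofs are in the appendices.

## 2. Some details of the model

Consider $N$ Ising spins $s_i=\pm1$ with Hamiltonian $\mathcal H_0(s)-H\sum_is_i$. We require only that the distribution of $\mathcal H_0$ be invariant under every gauge transformation $s_i\to\epsilon_is_i$, $\epsilon_i=\pm1$. This includes the Edwards–Anderson model with symmetrically distributed couplings on any finite graph. Put

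$$b=H/T\ge0,\qquad p(s)=e^{-\mathcal H_0(s)/T},$$

and let $\mu\propto p$ be the zero-field Gibbs measure.

The dynamics starts from a uniformly random configuration and flips single spins in continuous time. A flip $s\to s'$ occurs at rate $c_e/p(s)$, where the edge $e=\{s,s'\}$ has conductance

$$c_e=\frac{p(s)p(s')}{p(s)+p(s')}\ \ \text{(heat bath)},\qquad c_e=\min\{p(s),p(s')\}\ \ \text{(Metropolis)}.\tag{3}$$

Both expressions are concave, non-decreasing and homogeneous of degree one in the two weights.

The field is absent before $t_w$, so the whole preparation is gauge covariant. By the usual gauge argument [10], we may therefore fix $\mathcal H_0$ and the preparation, and replace the uniform field by independent random signs:

$$p(s)\to p(s)\,e^{h\cdot s},\qquad h_i=b\,\epsilon_i .\tag{4}$$

The magnetisation becomes $N^{-1}\sum_i\epsilon_is_i$. We write $\mathbb E$ for the average over the signs. The full disorder average is $\mathbb E$ followed by an average over zero-field data. Our bounds hold before that last average.

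## 3. Two computations of the response time

### 3.1. From the relaxation curves

Let $\rho$ be the distribution of the spins at time $t_w$. With $\langle\cdot\rangle$ the average over thermal histories, the measured quantities are

$$C=\frac1N\sum_i\mathbb E\langle s_i(t_w)s_i(t_w+t)\rangle,\qquad \frac{TM}{H}=\frac1{Nb}\sum_i\mathbb E\,\epsilon_i\langle s_i(t_w+t)\rangle .$$

The time $t_H^{\rm eff}$ is either the position of the peak of $S$ or, as in [6], the time at which $C$ reaches a prescribed value $C_{\rm peak}$. We measure the distance of the aged sample from equilibrium by

$$I_w=\ln\sum_s\frac{\rho(s)^2}{\mu(s)}\ \ge0 .$$

This is a Rényi version of its excess free energy, in units of $T$.

### 3.2. From the escape out of a valley

In the barrier picture, the system fluctuates rapidly within a set of configurations $W$, which we call the *core*. The core lies inside nested *valleys*

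$$W\subset A_1\subset\dots\subset A_K ,$$

where $A_K$ is not the whole configuration space. The largest valley is the one explored during $t_w$. These sets may be chosen by any gauge-covariant rule based on the zero-field data.

Let $\mathcal E(f)=\sum_ec_e(\nabla_ef)^2$, where $\nabla_ef$ is the difference of $f$ across $e$. Define

$$\frac1{R_k}=\min\{\mathcal E(f):\ f=1\text{ on }W,\ f=0\text{ outside }A_k\},\qquad \tau_k=p(W)\,R_k .\tag{5}$$

Then $1/\tau_k$ is the stationary rate of passages from $W$ to the exterior of $A_k$, per unit time spent in $W$ [11]. Thus $\tau_k$ is the Arrhenius time, including its prefactor and all escape routes. If $W$ is a single configuration, $\tau_k$ is the mean of the exponentially distributed time spent there before the escape.

We write $\tau_k(H)$ for (5) after the substitution (4), and set

$$Z_\tau(H)=-\mathbb E\ln\frac{\tau_K(H)}{\tau_K(0)} .$$

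## 4. Scaling law

### 4.1. The scaling form

**Theorem 1.** *Let $x=Nb^2$.*

*(a) For heat-bath dynamics, let $Y$ be $C$ or $TM/H$. For all $k,l\ge0$, $t>0$ and $x\ge0$,*

$$\left|\partial_x^k\,\partial_{\ln t}^{\,l}Y\right|\le B_{k,l}\,(1+I_w+x)^{2k+l+1},\tag{6}$$

*where $B_{k,l}$ depends only on $k$ and $l$.*

*(b) For either dynamics, and any core and valley, there is a function $\Phi_N$ with $\Phi_N(0)=0$ such that*

$$|Z_\tau(H)-\Phi_N(x)|\le b,\qquad |\Phi_N^{(k)}(x)|\le2\pi k^{2k}\quad(k\ge1,\ x\ge0).\tag{7}$$

The proof is in appendix A. The constants involve neither the observation time nor the barrier heights. This matters because a direct expansion in the flip rates gives bounds that grow with $t$, and $t$ is about $10^{16}$ microscopic times in experiments.

Take any sequence of valleys with $N\to\infty$. By (7) and the Arzelà–Ascoli theorem, $Z_\tau$ converges along a subsequence to a smooth function $\Phi(x)$. With $N\propto\xi^{D-\theta/2}$, this is the form conjectured in [4].

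Part (a) gives the same conclusion for the measured time, with no Arrhenius assumption, provided $I_w$ stays bounded. One expects this when the sample is a single correlated volume. In any choice of time unit, $C$ and $TM/H$ then converge along a subsequence, together with all their derivatives in $x$ and $\ln t$. Suppose that at $x=0$ the limiting $S$ has a non-degenerate peak, or the limiting $C$ crosses $C_{\rm peak}$ with non-zero slope. The implicit function theorem then shows that $Z$ converges to a smooth function of $x$ near $x=0$.

### 4.2. A sharp bound on the Zeeman energy

We now bound the scaling function. Let $\langle\cdot\rangle_W$ be the zero-field Gibbs average within the core, and put $m=\langle s\rangle_W$. Define

$$w(s)=\prod_i\cosh\left[b(s_i-m_i)\right],\qquad F(H)=\mathbb E\ln\left\langle e^{h\cdot(s-m)}\right\rangle_W .$$

The quantity $F$ is the reversible Zeeman free energy of the core. Let $w_k$ be the maximum of $w$ over $A_k$ and its one-flip neighbours. The zero-field kinetics enters only through the increments

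$$\Delta_1=\tau_1(0),\qquad \Delta_k=\tau_k(0)-\tau_{k-1}(0)\ge0 .$$

**Theorem 2.** *For either dynamics, every $\mathcal H_0$, and all $T$ and $H$,*

$$\ln\sum_{k=1}^K\frac{\Delta_k}{w_k}\ \le\ \mathbb E\ln\tau_K(H)-F(H)\ \le\ \ln\sum_{k=1}^K\Delta_kw_k+2b .\tag{8}$$

*The lower bound is optimal. For any positive $\Delta_1,\dots,\Delta_K$, there is a sequence of gauge-symmetric models with these limiting increments in which it becomes an equality at every $H$.*

*Proof.* Multiplying all weights by a constant does not change $\tau_K$. We may therefore use the weights $p(s)e^{V(s)}$, with $V(s)=h\cdot(s-m)$. They satisfy $\mathbb Ee^{\pm V(s)}=w(s)$, and (5) gives

$$\mathbb E\ln\tau_K(H)=\ln p(W)+F(H)+\mathbb E\ln R_K(h).\tag{9}$$

Let $e=\{s,s'\}$ have an endpoint in $A_k$. The concavity, monotonicity and homogeneity of (3) give $\mathbb E\,c_e(h)\le w_kc_e$. Since $|V(s)-V(s')|=2b$, we also have $c_e(h)\ge c_ee^{V(s)-2b}$. Hence $\mathbb E[1/c_e(h)]\le e^{2b}w_k/c_e$.

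Appendix B shows that these two edge estimates imply, with $R_0=0$,

$$\mathbb E\frac1{R_K(h)}\le\left[\sum_k\frac{R_k-R_{k-1}}{w_k}\right]^{-1},\qquad \mathbb E\,R_K(h)\le e^{2b}\sum_kw_k(R_k-R_{k-1}).\tag{10}$$

Jensen's inequality and (9) now give (8). The models that attain the lower bound are constructed in appendix C. ∎

To interpret the lower bound, put $n(s)=m\cdot(m-s)$. This is the loss of overlap with the core, and it averages to zero within $W$. For a core made of one configuration, $n$ is twice the Hamming distance. Let $n_k\ge0$ be the maximum of $n$ over $A_k$ and its neighbours.

Using $\ln\cosh u\le u^2/2$ and $|s-m|^2=N-|m|^2+2n(s)$, we obtain

$$Z_\tau(H)\le-\ln\sum_k\frac{\Delta_k}{\tau_K(0)}\,e^{-b^2n_k}+\delta(H),\qquad \delta(H)=\frac{b^2}2\left(N-|m|^2\right)-F(H).\tag{11}$$

The linear response of the core has cancelled. What remains, $\delta$, is its non-linear part, which is $O(b^4)$ for a given sample.

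Thus the Zeeman energy is bounded by a Laplace transform of the zero-field escape times. At small field its coefficient of $b^2$ is at most a weighted mean of the $n_k$. This gives a microscopic basis for using that coefficient to count correlated spins [2].

If the core is the configuration occupied at $t_w$, the bound applies directly to the ZFC dynamics. The escape takes at least as long as the time spent in that configuration. By (10) and Jensen's inequality, the probability of not having left $A_K$ by time $t$ is therefore at least

$$\mathbb E\,e^{-t/\tau_K(H)}\ \ge\ \exp\left(-t\Big/\sum_k\frac{\Delta_k}{w_k}\right).$$

This special case is informative at low temperature. Near the glass temperature one needs an extended core.

### 4.3. The non-linear law for logarithmic barriers

Consider a sequence of ages with $n_K\to\infty$, and define

$$X=b^2n_K,\qquad P(u)=\frac1{\tau_K(0)}\sum_{k:\ n_k\le un_K}\Delta_k\quad(0\le u\le1).$$

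We make two assumptions, neither of which concerns the effect of the field on a barrier.

- **(i) Logarithmic barriers.** For some $a>0$, $\liminf P(u)\ge u^a$ for $0<u<1$.
- **(ii) A linear core.** At fixed $X$, $\limsup\delta\le0$.

Assumption (i) expresses the growth law. A valley of linear size $\ell$ is left in a time proportional to $\ell^z$, and leaving it flips a number of spins proportional to $\ell^{D-\theta/2}$ [4, 7]. Hence $\tau\propto n^a$ with $a$ as in (2), and $X\propto X_\xi$.

Assumption (ii) holds trivially for a one-configuration core. It also holds for a core of independent spins with $N=O(n_K)$, because then

$$F=\tfrac12\sum_i\ln\left[1+(1-m_i^2)\sinh^2b\right],\qquad \delta\le Nb^4/4 .$$

The derivation of (1) in [6] likewise has the non-linear free energy of a correlated volume vanish as $\xi\to\infty$.

**Corollary 3.** *Under (i) and (ii), $\limsup Z_\tau\le\Phi_*(X)$ for every $X$, with $\Phi_*$ given by (2). For every $a>0$, some sequence satisfying (i) and (ii) has $Z_\tau\to\Phi_*(X)$ for every $X$.*

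*Proof.* The sum in (11) equals

$$e^{-X}+X\int_0^1P(u)\,e^{-Xu}\,\mathrm du .$$

Apply (i) and Fatou's lemma, and integrate by parts. This gives the bound.

For equality, use the models of appendix C with $\Delta_k=k^a-(k-1)^a$. They have $n_k=2k$, $\delta=0$ and $w_k=(\cosh2b)^k$. Let $N\to\infty$ and then $K\to\infty$ at fixed $X=2Kb^2$, and take a diagonal sequence. ∎

The extremal function behaves as

$$\Phi_*(X)=\frac{aX}{a+1}-\frac{aX^2}{2(a+1)^2(a+2)}+O(X^3),\qquad \Phi_*(X)=a\ln X-\ln\Gamma(a+1)+o(1)$$

for small and large $X$ respectively. Three consequences follow.

*The non-linear terms are not suppressed.* At fixed $X$, equation (1) tends to $A'X$ with $A'>0$. This exceeds $\Phi_*(X)$ when $X$ is large. Hence (1) cannot describe $Z_\tau$ under (i) and (ii). The non-linear part $A'X-Z_\tau$ is asymptotically at least $A'X-\Phi_*(X)$, which does not decay with $\xi$.

This conclusion does not need an exact power law. If $P(u)\ge P_0>0$ along the sequence for some $u$, then (11) gives $\limsup Z_\tau\le uX-\ln P_0$. Whenever this holds for arbitrarily small $u$, the scaling function is sublinear.

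*The response time has an age-independent floor.* At large $X$, the typical escape time is asymptotically at least $\Gamma(a+1)\,\tau_K(0)X^{-a}$. Since $\tau_K(0)\propto n_K^a$, this is a constant times $(T/H)^{2a}$. The reason is that an old valley contains younger ones, which must be left first and on which the field has less effect. This is a one-sided, rigorous counterpart of the saturation proposed in [9].

*Neither $H^2$ nor $H$ describes large fields.* A smooth function that starts as $+H^2$ and grows at most as $2a\ln H$ has an inflection point, near which it is approximately linear in $H$. Under (i) and (ii), a linear law like that of [3] can thus hold only over an intermediate window. Such a window was noticed numerically in [4].

### 4.4. The range of the earlier law in a bulk sample

Equation (1) was proposed for the whole range of fields. That claim can be tested without any barrier picture, at any system size.

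**Proposition 4.** *Let $t_H^{\rm eff}$ be the first time at which $C=C_{\rm peak}$, with $C_{\rm peak}$ bounded away from 1. Suppose that $\xi\to\infty$ and that $t_H^{\rm eff}$ is at most a power of $\xi$. Suppose also that $A$ has a non-zero limit and that $\theta$ stays between positive constants.*

*If (1) holds with error $O(\ln\xi)$, uniformly for $X_\xi\le X_{\max}(\xi)$ with $X_{\max}$ non-decreasing, then $X_{\max}=O(\ln\xi)$.*

*Proof.* No flip rate exceeds 1, so $C\ge1-2t$ and $t_H^{\rm eff}\ge(1-C_{\rm peak})/2$. Therefore $|Z|=O(\ln\xi)$.

Choose a later age, with $\ln\xi'=O(\ln\xi)$, at which the prefactor $\xi^{-\theta/2}$ has been multiplied by some $r\le1/2$. Write (1) at both ages, with the same argument $X_{\max}(\xi)$, and eliminate $\mathcal G$. This gives

$$[A(\xi')-rA(\xi)]\,X_{\max}(\xi)=O(\ln\xi).$$

The bracket stays away from zero. ∎

At fixed $H$, $X_\xi$ grows as a power of $\xi$. No choice of $\mathcal G$ can therefore keep (1) valid, over a fixed interval of fields, as the sample ages.

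### 4.5. Reanalysis of published data

The values of $z$ and $\theta$ quoted in [6] give $a\approx2.9$ and $a\approx2.7$ for the simulations at $T=0.9$ and $T=1.0$. They give $a\approx4.8$ for CuMn at 28.75 K.

The factor $\xi^{-\theta/2}$ varies little in those data. It lies between about 0.47 and 0.62 in the simulations, and between 0.35 and 0.38 in the experiments.

Let $c_2$ and $c_4$ be the fitted coefficients of $H^2$ and $H^4$ in $\ln t^{\rm eff}_H$. When $t_w$ is doubled at 28.75 K, the measured $c_2$ implies that $c_4$ should grow by a factor 1.32 according to (1), and by 1.33 without the prefactor. The tabulated values give $1.3\pm0.4$. This test cannot distinguish the two laws.

The ratio $c_4/c_2^2$ is 0.13–0.17 in the experiments and 0.05–0.11 in the simulations. For $\Phi_*$ it is $1/[2a(a+2)]$, which is at most about 0.04 for these values of $a$. The measured curves thus bend earlier than the extremal one, and $\Phi_*$ should be used as a bound rather than as a fit.

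We do not claim that these data confirm our result. In the simulations $c_4/c_2^2$ decreases with $\xi$, although [6] regards those polynomial fits as unreliable. Reference [5] also reports a better collapse with the prefactor than without it. Corollary 3 is asymptotic, and it allows a weak power of $\xi$ to imitate corrections to scaling over a limited range.

## 5. Conclusions

We have derived the scaling form of the Zeeman shift for finite spin-glass samples, and found the largest shift compatible with a given set of zero-field escape times. For logarithmic barriers the optimal bound is the explicit function $\Phi_*$. It depends on the single exponent $a=z/(D-\theta/2)$, and it excludes the suppression of the non-linear terms in (1).

Several questions remain open.

- We have not computed the scaling function of the three-dimensional model, or proved that its initial slope is positive. The models that attain $\Phi_*$ have multi-spin interactions.
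- Theorem 1 gives scaling limits along subsequences, and does not show that they are unique.
- The comparison of Corollary 3 with (1) uses the Arrhenius identification, assumptions (i) and (ii), and $n_K\propto\xi^{D-\theta/2}$. Proposition 4 needs none of these, but its conclusion is weaker.

A useful experimental test would be to increase $t_w$ at a fixed field in the non-linear regime. Extrapolated to large $\xi$, equation (1) eventually makes $t_H^{\rm eff}$ fall without limit. The present theory places a floor proportional to $H^{-2a}$ under it.

## Appendix A. Technical details of the scaling form

### A.1. Differentiating the gauge average

Put $\lambda=b^2$ and $\mathcal A_\lambda f=\tfrac12[f(b)+f(-b)]$. For a smooth function $f$ of one variable,

$$\partial_\lambda\mathcal A_\lambda f=\frac12\int_0^1\mathcal A_{\lambda u^2}f''\,\mathrm du,\qquad \frac{f(b)-f(-b)}{2b}=\int_0^1\mathcal A_{\lambda u^2}f'\,\mathrm du .\tag{A1}$$

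The average $\mathbb E$ is a product of $N$ operators $\mathcal A_\lambda$. Applying Leibniz's rule $k$ times produces $N^k$ terms, and $\partial_x=N^{-1}\partial_\lambda$.

It follows that $\partial_x^k\,\mathbb Ef(h)$ is a positive mixture, of total mass at most $2^{-k}$, of averages of partial derivatives of $f$ of order $2k$. In each average the $h_i$ are independent and symmetric, with $|h_i|\le b$. By the second identity in (A1), the same holds for $b^{-1}\mathbb E[\epsilon_if]$, with derivatives of order $2k+1$.

We also use the polarisation inequality. If $|\partial_v^jf|\le\Lambda$ for every real direction with $\|v\|_1\le1$, then every partial derivative of order $j$ is at most $\Lambda j^j/j!$ in modulus.

### A.2. Escape times: proof of (7)

Let $s_e$ be the midpoint of the edge $e$. Replace $c_e(h)$ by $\hat c_e=c_e\,e^{h\cdot s_e}$. By monotonicity and homogeneity, the two differ by a factor between $e^{-b}$ and $e^b$. By (5), the modified time $\hat\tau$ satisfies $|\ln\hat\tau-\ln\tau_K|\le b$. Define

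$$G(h)=\ln\frac{\hat\tau(h)}{\tau_K(0)},\qquad \Phi_N(x)=-\mathbb E\,G(h).$$

This proves the first inequality in (7).

Now let $h$ be complex, with $\|{\rm Im}\,h\|_1<\pi/2$. All the $\hat c_e$, and all the weights $p(s)e^{h\cdot s}$, lie in the sector $|\arg|\le\|{\rm Im}\,h\|_1$. The linear equations for the minimiser in (5) then have a unique solution $f$, analytic in $h$.

The boundary values are real, so $\bar f-f$ vanishes on $W$ and outside $A_K$. Hence

$$\frac1{\hat R}=\sum_e\hat c_e(\nabla_ef)^2=\sum_e\hat c_e|\nabla_ef|^2 .$$

This is non-zero and lies in the same sector, as does the weight of the core. Therefore $G$ is analytic, with $|{\rm Im}\,G|\le\pi$.

For real $h$ and $v$ with $\|v\|_1\le1$, expand $G(h+\zeta v)=\sum_jg_j\zeta^j$ in the disc $|\zeta|<\pi/2$. The Fourier coefficients of ${\rm Im}\,G$ on circles give $|g_j|\le2\pi(2/\pi)^j$ for $j\ge1$. By polarisation, partial derivatives of order $j$ are at most $2\pi(2j/\pi)^j$. Section A.1 now yields

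$$|\Phi_N^{(k)}|\le2^{-k}\,2\pi\,(4k/\pi)^{2k}\le2\pi k^{2k}.\qquad∎$$

### A.3. Relaxation curves: proof of (6)

Let $\mathcal L_h$ be the heat-bath generator in the field $h$. For $|f|,|g|\le1$, put

$$Q(h,t)=\sum_s\rho(s)\,g(s)\,(e^{t\mathcal L_h}f)(s).$$

Both $\langle s_i(t_w)s_i(t_w+t)\rangle$ and $\langle s_i(t_w+t)\rangle$ have this form. For real arguments, $|Q|\le1$.

*Complex fields.* We use the standard method of sectorial forms [12]. Fix a real $h$, with Gibbs measure $\mu_h$, and let $\|\cdot\|$ be the norm of $L^2(\mu_h)$. Take a complex $v$ with $\|v\|_1\le\eta=\pi/16$.

The weights $\tilde p=\mu_he^{v\cdot s}$ have arguments in $[-\eta,\eta]$. So do the conductances, because $1/\tilde c_e=1/\tilde p(s)+1/\tilde p(s')$. For any function $\phi$ and complex $y$,

$$\sum_s\tilde p\,\bar\phi\,(y-\mathcal L_{h+v})\phi=y\sum_s\tilde p\,|\phi|^2+\sum_e\tilde c_e|\nabla_e\phi|^2 .$$

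If $|\arg y|\le5\pi/8$, all terms on the right lie in a sector of opening $3\pi/4$. The right side thus has modulus at least $\cos(3\pi/8)\,e^{-\eta}|y|\,\|\phi\|^2$, and

$$\|(y-\mathcal L_{h+v})^{-1}\|\le\frac{e^{2\eta}}{|y|\cos(3\pi/8)} .$$

Write $e^{t\mathcal L_{h+v}}$ as a Cauchy integral of this resolvent. Use the rays $\arg y=\pm5\pi/8$, $|y|\ge1/|t|$, joined by an arc through the positive axis. For $|\arg t|\le\eta$, we have ${\rm Re}(yt)\le-|yt|\sin\eta$ on the rays. Hence $\|e^{t\mathcal L_{h+v}}\|\le U_0$ for an absolute constant $U_0\ge e$. The Cauchy–Schwarz inequality gives, for real $t>0$,

$$|Q(h+v,te^\omega)|\le U:=U_0\left(\sum_s\frac{\rho(s)^2}{\mu_h(s)}\right)^{1/2}\qquad\text{if }\|v\|_1+|\omega|\le\eta .$$

*Derivatives.* Take a real direction with $\|v\|_1+|\omega|\le1$, and consider $q(\zeta)=Q(h+\zeta v,te^{\zeta\omega})$. It is bounded by $U$ in the disc $|\zeta|\le\eta$, and by 1 on the real diameter.

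In either half-disc, the harmonic measure of the arc is at most

$$\frac4\pi\,{\rm artanh}\frac{|\zeta|}{\eta}\le\frac{2|\zeta|}{\eta}\qquad(|\zeta|\le\eta/2).$$

The two-constants theorem [13] then gives $|q|\le e$ for $|\zeta|\le\eta/(2\ln U)$. By Cauchy's estimate and polarisation, each partial derivative of $Q$ of order $j\ge1$ in $(h,\ln t)$ is at most $e\,(2j\ln U/\eta)^j$.

*Averaging.* We have

$$\frac1{\mu_h(s)}=\frac1{\mu(s)}\sum_{s'}\mu(s')\,e^{h\cdot(s'-s)} .$$

In each average of section A.1, $\mathbb Ee^{h\cdot(s'-s)}\le(\cosh2b)^N\le e^{2x}$. Thus $\mathbb EU\le U_0\,e^{I_w/2+x}$. Since $(\ln y)^j$ is concave for $y\ge e^j$,

$$\mathbb E(\ln U)^j\le\mathbb E\left[\ln(e^jU)\right]^j\le\left(j+\ln U_0+I_w/2+x\right)^j .$$

Section A.1 requires $j=2k+l$ for $C$, and $j=2k+l+1$ for $TM/H$. This proves (6). ∎

## Appendix B. An inequality for nested networks

The proof of (10) uses Hadamard's orthogonal decomposition of the Green function; see [14] for its form on graphs. We derive what we need.

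Let $\mathcal V_k$ be the space of functions that are constant on $W$ and vanish outside $A_k$. The bilinear form associated with $\mathcal E$ is an inner product on $\mathcal V_K$. Let $u_k\in\mathcal V_k$ be the function such that

$$\mathcal E(u_k,f)=f(W)\qquad\text{for all }f\in\mathcal V_k .$$

By (5), $R_k=\max_{f\in\mathcal V_k}f(W)^2/\mathcal E(f)=\mathcal E(u_k)=u_k(W)$.

Put $v_k=u_k-u_{k-1}$, with $u_0=0$. Then $v_k$ is orthogonal to $\mathcal V_{k-1}$. The $v_k$ are therefore mutually orthogonal, and

$$\mathcal E(v_k)=v_k(W)=R_k-R_{k-1}=:r_k .$$

Give each edge touching $A_K$ the level $\ell(e)=\min\{k:\ e\text{ touches }A_k\}$. Other edges play no role. We claim that, for any real $\alpha_k$ and $f=\sum_k\alpha_kv_k$,

$$\sum_ew_{\ell(e)}\,c_e(\nabla_ef)^2\le\sum_kw_k\,\alpha_k^2\,r_k .\tag{B1}$$

To see this, write $w_\ell=\sum_{j\le\ell}(w_j-w_{j-1})$, with $w_0=0$. All these increments are non-negative. If $\ell(e)\ge j$, every $v_k$ with $k<j$ vanishes at both ends of $e$. Hence

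$$\sum_{e:\ \ell(e)\ge j}c_e(\nabla_ef)^2\le\mathcal E\Big(\sum_{k\ge j}\alpha_kv_k\Big)=\sum_{k\ge j}\alpha_k^2r_k .$$

Multiplying by $w_j-w_{j-1}$ and summing over $j$ gives (B1).

For the first inequality in (10), choose $\alpha_k=1/w_k$ and put $\Sigma=\sum_kr_k/w_k$. Then $f(W)=\Sigma$, and the right side of (B1) also equals $\Sigma$. Using $f/\Sigma$ as a trial function in (5),

$$\mathbb E\frac1{R_K(h)}\le\frac1{\Sigma^2}\sum_e\mathbb E[c_e(h)]\,(\nabla_ef)^2\le\frac1\Sigma .$$

For the second, choose $\alpha_k=1$, so that $f=u_K$. Applying the Cauchy–Schwarz inequality to $g(W)=\mathcal E(u_K,g)$, for $g\in\mathcal V_K$, gives

$$R_K(h)\le\sum_e\frac{c_e^2(\nabla_eu_K)^2}{c_e(h)} .$$

Averaging and applying (B1) completes the proof. ∎

## Appendix C. Landscapes that attain the bound

Choose a uniformly random pattern $s^w$, and let $r(s)$ be the Hamming distance from it. Set

$$p(s)=g_{r}\Big/\binom N{r},\qquad g_0=1,\qquad g_r=\frac1{r\Delta_r}\quad(1\le r\le K),$$

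with arbitrary positive weights for $r>K$. The distribution of this model is gauge invariant, and we use the gauge in which $s^w_i=1$. Take $W=\{s^w\}$ and $A_k=\{r<k\}$. Then $F=0$ and $w_k=(\cosh2b)^k$.

Flipping spin $i$ away from $s^w$ multiplies the weight by

$$\frac{g_{r+1}}{g_r}\,\frac{r+1}{N-r}\,e^{-2b\epsilon_i}=O(1/N).$$

Let $N\to\infty$ at fixed $K$. For both dynamics, the total rate of $r\to r-1$ tends to $r$. By the law of large numbers, the total rate of $r\to r+1$ tends to $(r+1)(g_{r+1}/g_r)\cosh2b$. Both limits hold almost surely, uniformly over $A_K$.

The probability of reaching distance $k$ before returning to $s^w$ lies between the corresponding probabilities for two birth-and-death chains, built from the extreme values of these rates. Both chains converge to the chain with unit weight at $r=0$ and conductance $rg_r(\cosh2b)^r$ between $r-1$ and $r$. Adding resistances in series gives

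$$\tau_k(H)\to\sum_{r\le k}\Delta_r\,(\cosh2b)^{-r}.$$

At $H=0$ this confirms that the limiting increments are the prescribed $\Delta_r$. Since $|\ln[\tau_K(H)/\tau_K(0)]|\le2bK$, the average of the logarithm also converges. The lower bound in (8) is therefore attained in the limit, at every $H$. ∎
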